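\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On independent sets in hypergraphs of bounded $r$-degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r\ge 2$, and let $H$ be an $(r+1)$-uniform hypergraph on $n>r$ vertices in
which no $r$ vertices lie together in more than $d$ edges. Kostochka, Mubayi and
Verstra\"ete proved that if $1\le d<n/(\log n)^{3r^2}$, then $H$ has an
independent set of size at least
\[ c_r\Bigl(\frac nd\log\frac nd\Bigr)^{1/r}, \]
where $c_r\sim r/e$ as $r\to\infty$. We give a short proof, which works for all
$1\le d\le n$ and also recovers their asymptotic constant for each fixed $r$.
We take a random independent subset of a random set of vertices, and estimate in
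two ways the probability that one further random vertex can be added to it. The
only tools are a first moment count and Jensen's inequality.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{$(r+1)$-graph} $H$ is a hypergraph whose edges all have $r+1$ vertices.
A set of vertices is \emph{independent} if no edge lies inside it, and
$\alpha(H)$ denotes the largest size of such a set. The \emph{$r$-degree} of a
set of $r$ vertices is the number of edges containing it. When all $r$-degrees
are at most one, $H$ is a \emph{partial Steiner system}.

If $H$ has $n$ vertices and maximum $r$-degree $d$, then every maximal
independent set has size of order at least $(n/d)^{1/r}$. The difficulty lies in
gaining a logarithmic factor. Phelps and R\"odl~\cite{PR} did so for Steiner
triple systems, and R\"odl and \v{S}i\v{n}ajov\'a~\cite{RS} constructed partial
Steiner systems with independence number $O((n\log n)^{1/r})$. Kostochka, Mubayi
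and Verstra\"ete~\cite{KMV} proved a lower bound of order
$(\frac nd\log\frac nd)^{1/r}$ for $d<n/(\log n)^{3r^2}$, with a constant
asymptotic to $r/e$. They also showed that neither the order of magnitude nor
this asymptotic value can be improved in general.

\subsection{Main Theorem}

Our purpose is to give a simpler proof of their theorem, in the following form.
Throughout the paper,
\[ \beta=-2^r\log(1-2^{-r}). \]

\begin{theorem}\label{main}
Let $r\ge2$, and let $H$ be an $(r+1)$-graph on $n>r$ vertices with maximum
$r$-degree at most $d$, where $1\le d\le n$. Then
\begin{equation}\label{uniform}
\alpha(H)\ge c_r\Bigl(\frac nd\log\frac nd\Bigr)^{1/r},
\qquad\text{where}\quad c_r=\Bigl(\frac{r!}{18r^3}\Bigr)^{1/r}.
\end{equation}
Moreover, for fixed $r$ and $n/d\to\infty$,
\begin{equation}\label{asymptotic}
\alpha(H)\ge(1-o(1))\Bigl(\frac{r!}{r(3r-1)\beta}\Bigr)^{1/r}
\Bigl(\frac nd\log\frac nd\Bigr)^{1/r}.
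\end{equation}
\end{theorem}

Stirling's formula gives $c_r\sim r/e$, so \eqref{uniform} contains Theorem~1
of~\cite{KMV}. The constant in \eqref{asymptotic} is exactly the one obtained
there for large $n$. The wider range of $d$ is a by-product of the proof; the
case where $d$ is proportional to $n$ was studied by Lo and Zhao~\cite{LZ}.

\subsection{Earlier proofs}

We know of two routes to a bound of this order. The proof in~\cite{KMV} fixes a
random sample of the vertices and works inside it. The sample has to behave well
with respect to all independent sets at once. This is arranged by a
Chernoff-type inequality and a union bound over the independent sets, which is
where the restriction on $d$ arises. Short cycles are then deleted, and a
truncated weight function is estimated in what remains.

The second route is to sample, delete short cycles, and apply a theorem on
hypergraphs without such cycles, as in Duke, Lefmann and R\"odl~\cite{DLR}. The
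first such theorem for all $r$ was proved by Ajtai, Koml\'os, Pintz, Spencer and
Szemer\'edi~\cite{AKPSS} with a semi-random algorithm. Verstra\"ete and
Wilson~\cite{VW} found a shorter proof using a non-uniform measure on independent
sets. The recent proofs of Yu and Zhang~\cite{YZ} and of Dhawan, Li, Methuku, Vo
and Yuan~\cite{DLMVY} analyze ordered random processes with evolving vertex
weights, of the kind used for graphs by Martinsson and Steiner~\cite{MS}. These
results apply to hypergraphs that Theorem~\ref{main} says little about, and we
use none of them.

Our proof is closest to~\cite{KMV}. From that paper we keep the size of the
sample, the count of short cycles, and the idea of conditioning on the part of a
uniformly random independent set that lies outside a neighborhood. This idea is
due to Shearer~\cite{S} and Alon~\cite{A}; following it with Jensen's inequality
is as in Davies, Jenssen, Perkins and Roberts~\cite{DJPR}.

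The new step is to leave the sample random and to test the independent set
against a vertex \emph{outside} it. That vertex is still uniformly distributed
once the independent set is known, so a single expectation replaces the
concentration inequality and the union bound over independent sets. Only cycles
at that vertex matter, so nothing is deleted, and no weight function or random
process is needed. The test vertex is also a typical vertex of a sample that is
larger by one. This leave-one-out symmetry is a standard device, used for
instance in the sampling lemma of G\"artner and Welzl~\cite{GW}.

\subsection{Organization}

Section~\ref{sketch} outlines the argument for triple systems. The full proof
consists of three lemmas, in Sections~\ref{ineq} and~\ref{cycles}, and a
calculation in Section~\ref{proof}. Section~\ref{remarks} contains two remarks.

\subsection{Notation}

From now on $H$ is as in Theorem~\ref{main}, $V$ is its vertex set,
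$\alpha=\alpha(H)$ and $t=n/d\ge1$. For $X\subseteq V$, we write $H[X]$ for the
set of edges inside $X$, and $\cZ(X)$ for the family of independent subsets of
$X$, including the empty set. A \emph{triangle} consists of three edges whose
pairwise intersections are three distinct single vertices, called its
\emph{corners}. Logarithms are natural.

\section{Outline for triple systems}\label{sketch}

Suppose $r=2$ and $d=1$. Take a random set $X$ of about $n^{3/5}/8$ vertices, a
uniformly random independent set $Z\subseteq X$, and a random vertex $v\notin X$.
Let $W$ count the edges formed by $v$ with a pair in $Z$. Each pair in $Z$ forms
an edge with at most one vertex, so $E(W)=O(\alpha^2/n)$. Since $v$ plays the
same role in $X\cup\{v\}$ as every other vertex, $P(W=0)=O(\alpha/|X|)$. On the
other hand, $v$ is usually in no triangle inside $X\cup\{v\}$, and in that case
$W$ is a mixture of binomial variables. This gives
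$P(W=0)\ge\frac12e^{-O(E(W))}$. Therefore
\[ e^{-O(\alpha^2/n)}=O(\alpha n^{-3/5}), \]
which forces $\alpha=\Omega(\sqrt{n\log n})$.

\section{Inequalities for a random independent set}\label{ineq}

Fix an integer $m$ with $0\le m<n$. Choose an $m$-element set $X\subset V$
uniformly at random. Given $X$, choose $Z\in\cZ(X)$ and $v\in V\setminus X$
uniformly and independently. Put $Y=X\cup\{v\}$, and let $W$ be the number of
edges inside $Z\cup\{v\}$. All these edges contain $v$.

\begin{lemma}\label{upper}
We have
\[ E(W)\le\frac{d}{n-m}\binom{\alpha}{r}
\qquad\text{and}\qquad
P(W=0)\le\frac{2\alpha}{m+1}. \]
\end{lemma}

\begin{proof}
Condition on $X$ and $Z$. At most $d\binom{\alpha}{r}$ edges have exactly $r$
vertices in $Z$, and each is counted by $W$ for at most one of the $n-m$ equally
likely values of $v$. This proves the first inequality.

Now condition on $Y$ instead, so that $v$ is uniform in $Y$. Given $v$, the sets
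$Z$ with $W=0$ correspond, by adding $v$, to the members of $\cZ(Y)$ containing
$v$. Also $|\cZ(Y)|\le2|\cZ(Y\setminus\{v\})|$, because subsets of independent
sets are independent. Hence
\[
P(W=0\mid Y)=\frac1{m+1}\sum_{v\in Y}
\frac{|\{I\in\cZ(Y):v\in I\}|}{|\cZ(Y\setminus\{v\})|}
\le\frac{2}{m+1}\sum_{I\in\cZ(Y)}\frac{|I|}{|\cZ(Y)|}
\le\frac{2\alpha}{m+1}.\qedhere
\]
\end{proof}

For a bound in the other direction, let $G$ be the event, determined by $X$ and
$v$, that
\begin{itemize}
\item[(i)] no edge of $H[Y]$ containing $v$ shares two or more vertices with
another edge of $H[Y]$, and
\item[(ii)] $v$ is not a corner of a triangle in $H[Y]$.
\end{itemize}

\begin{lemma}\label{lower}
If $P(G)>0$, then $P(W=0\mid G)\ge\exp(-\beta E(W\mid G))$.
\end{lemma}

\begin{proof}
Fix $X$ and $v$ for which $G$ holds. By (i), the $r$-sets $e\setminus\{v\}$ with
$v\in e\in H[Y]$ are pairwise disjoint. Let $N$ be their union. An edge of
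$H[X]$ meets each of these sets at most once by (i), and so cannot meet two of
them by (ii). Thus every edge of $H[X]$ has at most one vertex in $N$.

Condition further on $Z_0=Z\setminus N$, and let $J$ be the set of $u\in N$ for
which $Z_0\cup\{u\}$ is independent. By the previous paragraph, for
$S\subseteq N$ the set $Z_0\cup S$ is independent if and only if $S\subseteq J$.
So $Z\cap N$ is a uniformly random subset of $J$. If $k$ of the disjoint
$r$-sets lie inside $J$, then $W$ is binomial with parameters $k$ and $2^{-r}$,
and
\[ P(W=0\mid X,v,Z_0)=(1-2^{-r})^k=\exp\bigl(-\beta E(W\mid X,v,Z_0)\bigr). \]
Average over $X$, $v$ and $Z_0$ conditional on $G$, and apply Jensen's
inequality.
\end{proof}

\section{Short cycles at a random vertex}\label{cycles}

It remains to see how large $m$ may be before $G$ becomes unlikely.

\begin{lemma}\label{good}
If $0<\eps\le1/8$ and $m\le\eps t^{3/(3r-1)}$, then $P(G)\ge1-\eps$.
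\end{lemma}

\begin{proof}
Condition on $v$, and put $s=n-1$. A given $j$-subset of $V\setminus\{v\}$ lies
in $X$ with probability at most $(m/s)^j$. For $1\le i\le r$, any $i$ vertices
lie in at most $s^{r-i}$ sets of size $r$, and so in at most $ds^{r-i}$ edges.

For $2\le i\le r$, there are therefore at most
$ds^{r-1}\cdot\binom{r+1}{i}ds^{r-i}$ pairs of edges $(e,f)$ with $v\in e$ and
$|e\cap f|=i$. Each pair covers $2r+1-i$ vertices besides $v$. Similarly, at most
$s^2(ds^{r-2})^3$ triangles have $v$ as a corner: choose the other two corners
and then the three edges. Each triangle covers $3r-1$ vertices besides $v$.
Consequently,
\[
1-P(G)\le\Bigl(\frac ds\Bigr)^2\sum_{i=2}^r\binom{r+1}{i}m^{2r+1-i}
+\Bigl(\frac ds\Bigr)^3m^{3r-1}.
\]
The sum is at most $2^{r+1}m^{2r-1}$, and $d/s\le2/t$. The bound on $m$ gives
$m^{2r-1}\le\eps^{2r-1}t^2$ and $m^{3r-1}\le\eps^{3r-1}t^3$. As $r\ge2$ and
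$\eps\le1/8$,
\[
1-P(G)\le2^{r+3}\eps^{2r-1}+8\eps^{3r-1}\le32\eps^3+8\eps^5\le\eps.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Define $x$ by $\alpha^r=r!\,tx$, so that $d\binom{\alpha}{r}\le d\alpha^r/r!=nx$.
We need a lower bound on $x$ of order $\log t$.

Let $0<\eps\le1/8$ and $m=\lfloor\eps t^{3/(3r-1)}\rfloor$, and note that
$m\le\eps n$. By Lemmas~\ref{upper} and~\ref{good},
$E(W\mid G)\le E(W)/P(G)\le x/(1-\eps)^2$. The three lemmas together now give
\[
(1-\eps)\exp\Bigl(-\frac{\beta x}{(1-\eps)^2}\Bigr)\le P(W=0)
\le\frac{2\alpha}{m+1}\le\frac{2r(tx)^{1/r}}{\eps t^{3/(3r-1)}}.
\]
Taking logarithms, and using $\frac3{3r-1}-\frac1r=\frac1{r(3r-1)}$ and
$\frac{2}{1-\eps}<3$, we obtain
\begin{equation}\label{key}
\frac{\log t}{r(3r-1)}\le\frac{\beta x}{(1-\eps)^2}+\frac{\log x}{r}
+\log\frac{3r}{\eps}.
\end{equation}

To absorb the last term, we check that $x\ge1/2$. Every vertex outside a maximum
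independent set forms an edge with $r$ vertices inside it, so
$n-\alpha\le d\binom{\alpha}{r}\le nx$. Also $\alpha\ge r$, which implies
$\alpha\le\alpha^r/r!\le nx$. Adding these gives $n\le2nx$.

Now take $\eps=1/8$. Since $\beta\le1/(1-2^{-r})\le4/3$, the right side of
\eqref{key} is at most
\[ 2x+\frac x2+2x\log(24r)\le(r+9)x\le6rx. \]
Hence $x\ge(\log t)/(18r^3)$, which is \eqref{uniform}.

In particular, $x\to\infty$ as $t\to\infty$ with $r$ fixed. For each fixed
$\eps$, the last two terms of \eqref{key} are then $o(x)$. Since $\eps$ may be
arbitrarily small, $x\ge(1-o(1))(\log t)/(r(3r-1)\beta)$, which is
\eqref{asymptotic}. \qed

\section{Concluding remarks}\label{remarks}

$\bullet$ The factor $\beta$ can be removed from \eqref{asymptotic} by choosing
$Z$ with probability proportional to $\lambda^{|Z|}$ for a small fixed
$\lambda>0$, as in~\cite{DJPR}. The factor $2$ in Lemma~\ref{upper} becomes
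$(1+\lambda)/\lambda$, which affects only the last term of \eqref{key}. In
Lemma~\ref{lower}, the probability $2^{-r}$ becomes
$\rho=(\lambda/(1+\lambda))^r$, so $\beta$ becomes $-\rho^{-1}\log(1-\rho)$, and
this tends to $1$ as $\lambda\to0$. For Steiner triple systems the result is
$(1/\sqrt5-o(1))\sqrt{n\log n}$. By a much longer argument, Schillewaert and
Verstra\"ete~\cite{SV} obtain $(1-o(1))\sqrt{n\log n}$ in this case.

\medskip

$\bullet$ The bound on $E(W)$ in Lemma~\ref{upper} uses nothing about $Z$ except
its size. This is the feature of the $r$-degree condition that keeps the proof
short. For a linear hypergraph of small maximum degree the same bound is too
weak, and our argument does not reprove the theorems of~\cite{AKPSS,DLR}.

\begin{thebibliography}{99}

\bibitem{AKPSS} M. Ajtai, J. Koml\'os, J. Pintz, J. Spencer, E. Szemer\'edi,
Extremal uncrowded hypergraphs, J. Combin. Theory Ser. A 32 (1982), 321--335.

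\bibitem{A} N. Alon, Independence numbers of locally sparse graphs and a Ramsey
type problem, Random Structures Algorithms 9 (1996), 271--278.

\bibitem{DJPR} E. Davies, M. Jenssen, W. Perkins, B. Roberts, On the average size
of independent sets in triangle-free graphs, Proc. Amer. Math. Soc. 146 (2018),
111--124.

\bibitem{DLMVY} A. Dhawan, L. Li, A. Methuku, M.-Q. Vo, K. Yuan, Random
independent sets in uncrowded hypergraphs, arXiv:2610.08707 (2026).

\bibitem{DLR} R. Duke, H. Lefmann, V. R\"odl, On uncrowded hypergraphs, Random
Structures Algorithms 6 (1995), 209--212.

\bibitem{GW} B. G\"artner, E. Welzl, A simple sampling lemma: analysis and
applications in geometric optimization, Discrete Comput. Geom. 25 (2001),
569--590.

\bibitem{KMV} A. Kostochka, D. Mubayi, J. Verstra\"ete, On independent sets in
hypergraphs, Random Structures Algorithms 44 (2014), 224--239; arXiv:1106.3098.

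\bibitem{LZ} A. Lo, Y. Zhao, Codegree Tur\'an density of complete $r$-uniform
hypergraphs, arXiv:1801.01393 (2018).

\bibitem{MS} A. Martinsson, R. Steiner, Random independent sets in triangle-free
graphs, Forum Math. Sigma 13 (2025).

\bibitem{PR} K. Phelps, V. R\"odl, Steiner triple systems with minimum
independence number, Ars Combin. 21 (1986), 167--172.

\bibitem{RS} V. R\"odl, E. \v{S}i\v{n}ajov\'a, Note on independent sets in
Steiner systems, Random Structures Algorithms 5 (1994), 183--190.

\bibitem{SV} J. Schillewaert, J. Verstra\"ete, Maximal independent sets in set
systems, arXiv:2611.20167 (2026).

\bibitem{S} J. Shearer, On the independence number of sparse graphs, Random
Structures Algorithms 7 (1995), 269--271.

\bibitem{VW} J. Verstra\"ete, C. Wilson, Independent sets in hypergraphs, Random
Structures Algorithms 68 (2026), no. 1; arXiv:2409.19908.

\bibitem{YZ} J. Yu, J. Zhang, Random independent sets in triangle-free and linear
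Berge-$C_4$-free hypergraphs, arXiv:2610.06499 (2026).

\end{thebibliography}

\end{document}
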